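\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\T}{{\mathcal T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\LA}{\left\langle}
\newcommand{\RA}{\right\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[H\"older continuity at a strict type-II blowup]{A short proof of H\"older continuity at a strict type-II blowup of harmonic map flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Waldron proved that if the outer energy scale at a finite-time singularity of 2D harmonic map flow is $O\big((T-t)^{\frac{1+\alpha}{2}}\big),$ then the body map is $C^{\frac{\alpha}{3}}.$ We give a short proof, based on a weighted energy identity, which yields every H\"older exponent less than $\alpha.$
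\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

Harmonic map flow, due to Eells and Sampson \cite{eellssampson}, deforms a map $u : M \to N$ between compact Riemannian manifolds in the direction of its tension field:
\begin{equation}\label{hm}
\frac{\p u}{\p t} = \T(u).
\end{equation}
Throughout this paper, $M$ is a surface. Struwe \cite{struwesurfaces} showed that a smooth solution can then break down at a finite time $T$ only by concentrating energy at finitely many points, and Chang, Ding, and Ye \cite{changdingye} showed that this does happen. Away from those points, $u(t)$ converges smoothly as $t \nearrow T$ to the \emph{body map} $u(T) \in W^{1,2}(M,N).$

The body map need not be continuous. Topping \cite{toppingwinding} gave a counterexample with a smooth target and conjectured that none exists with a real-analytic one. Continuity has since been proved for almost-holomorphic maps into certain K\"ahler manifolds by Song and Waldron \cite{songwaldron} (see also He, Li, and Song \cite{helisong}), for maps from $\R^2$ to the round $S^2$ by Waldron \cite{waldronweighted}, and for maps from $\R^2$ to analytic targets with isolated bubbles by Rupflin, Waldron, and Woodward \cite{rww}.

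For an arbitrary smooth target, one can instead impose a condition on the rate of blowup. Topping \cite{toppingholder} obtained a H\"older continuous body map by assuming that the energy is H\"older continuous in time. Waldron \cite{waldronstrict} assumed only that the outer energy scale (Definition \ref{def:scale}) satisfies
\begin{equation}\label{strict}
\lambda(t) = O\big((T-t)^{\frac{1+\alpha}{2}}\big)
\end{equation}
for some $0 < \alpha \leq 1.$ He called such a singularity a \emph{strict type-II blowup} and proved that its body map is $C^{\frac{\alpha}{3}}.$ We give a short proof of this theorem, with a better exponent.

\begin{thm}\label{thm:intro}
At a singularity of two-dimensional harmonic map flow satisfying \eqref{strict}, with $0 < \alpha \leq 1,$ the body map is $C^\mu$ for every $0 < \mu < \alpha.$ In particular, it is $C^{\frac{\alpha}{3}}.$
\end{thm}

\noindent The precise statement is Corollary \ref{cor:holder}. It follows from Theorem \ref{thm:main}, which contains the quantitative neck estimate of \cite[Theorem 3.3]{waldronstrict} and improves its exponent from $\frac13$ to any $\beta < 1.$

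The main difficulty is to control the radial derivative of $u$ outside the energy scale. In \cite{waldronstrict}, this is done by combining an evolution inequality for the radial energy, heat kernel estimates on annuli, and an induction on scales. We replace all three by one identity. For a solution on the flat plane, with
$$K = \frac{r^2}{\tau^2} \, e^{-\frac{r^2}{4\tau}}, \qquad \tau = \mathrm{const} - t > 0,$$
it reads
\begin{equation}\label{introidentity}
\frac{d}{dt} \, \frac12 \int K |du|^2 + \int K |u_t|^2 = \int K_t \, \frac{|u_\theta|^2}{r^2}.
\end{equation}
The radial derivative is absent from the right-hand side. Since $K_t$ vanishes to second order at the origin, the region inside the energy scale contributes only with a factor of $\lambda(t)^2.$ Outside the energy scale, $u_\theta$ is controlled by the maximum principle. Integrating \eqref{introidentity} in time then gives the theorem.

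Both ingredients have close antecedents. The angular estimate, Lemma \ref{lemma:angular}, is a version of \cite[Lemma 5.4]{songwaldron}. We prove it in full by the method of that paper, which combines a differential inequality going back to Parker \cite{parker} and Lin and Wang \cite{linwang} with an explicit supersolution. The identity \eqref{introidentity} is an integrated form of the pointwise energy identity of \cite[\S 2.2]{songwaldron}, and $K$ is a multiple of the time derivative of the weight in Struwe's monotonicity formula \cite{struwehigher}. Waldron \cite[Theorem 3.2 and Lemma 4.1]{waldronweighted} has already shown that $\tau^2 \int K |du|^2$ is nonincreasing, and has used it to bound the energy on annuli. What we add is the observation that without the factor $\tau^2,$ monotonicity fails only by an angular term, and that this suffices for Theorem \ref{thm:intro}. The only result about the flow that we quote is $\eps$-regularity.

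\section{Technical results}

Let $N \subset \R^n$ be compact and isometrically embedded, with second fundamental form $A.$ Write $D_s(x)$ for a Euclidean disk, $D_s = D_s(0),$ and $(r,\theta)$ for polar coordinates. We work in a conformal chart in which
\begin{equation}\label{metric}
g = \xi^2 |dx|^2, \qquad \xi(0) = 1, \qquad \| \xi - 1 \|_{C^4(D_2)} \leq \tfrac{1}{10}.
\end{equation}
This can be arranged at any point of $M$ by rescaling. Note that $|\xi^2 - 1| + |\p_\theta \xi^2| \leq Cr.$

The symbols $\n$ and $\Delta$ will denote the Euclidean gradient and Laplacian of $\R^n$-valued functions, and $\n^{(k)}$ the $k$-th covariant derivative. By conformal invariance, $|\n u|^2 \, dx = |du|^2 \, dV.$ Throughout this section, $u : D_{3/4} \times (-1,0] \to N$ is a smooth solution of \eqref{hm}, which takes the form
\begin{equation}\label{flow}
\xi^2 u_t = \Delta u - A(u)(\n u, \n u).
\end{equation}
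The last term is normal to $N,$ so the tangential part of $\Delta u$ is $\xi^2 u_t.$ Hence
$$\operatorname{div} \left( \LA \n u, x \cdot \n u \RA - \tfrac12 |\n u|^2 x \right) = \LA \Delta u, x \cdot \n u \RA = \xi^2 \LA u_t, x \cdot \n u \RA,$$
and the divergence theorem gives the usual Pohozaev identity
\begin{equation}\label{pohozaev}
\frac12 \int_0^{2\pi} \left( r^2 |u_r|^2 - |u_\theta|^2 \right) d\theta = \int_{D_r} \xi^2 \LA u_t, x \cdot \n u \RA dx.
\end{equation}

\begin{lemma}[$\eps$-regularity]\label{lemma:epsreg}
There exists $\eps_1 > 0,$ depending only on $N,$ with the following property. If $D_s(x) \times [t - s^2, t]$ lies in the domain of $u,$ and $\int_{D_s(x)} |\n u|^2 \leq \eps_1$ at each time in $[t - s^2, t],$ then
\begin{equation}\label{epsreg}
s^{2 + 2k} \left( |\n^{k+1} u|^2 + |\n^{(k)} du|^2 \right)(x,t) \leq \frac{C_k}{s^2} \int_{t - s^2}^t \int_{D_s(x)} |\n u|^2
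\end{equation}
for each $k \geq 0.$ Here $C_k$ depends on $k$ and $N,$ and for $k > 2$ also on bounds for the higher derivatives of $\xi.$
\end{lemma}
\begin{proof}
Rescale so that $s = 1.$ The standard $\eps$-regularity theorem (see \cite{struwesurfaces} or \cite[Theorem 3.4]{songwaldron}) bounds all derivatives of $u$ on $D_{1/2}(x) \times [t - \frac14, t].$ Differentiating \eqref{flow}, we see that $\n u$ solves a homogeneous linear parabolic system on this cylinder, whose coefficients have bounded derivatives. Interior estimates for this system give \eqref{epsreg}.
\end{proof}

Next we estimate the angular energy
$$f(r,t) = \left( \int_0^{2\pi} |u_\theta(r,\theta,t)|^2 \, d\theta \right)^{\frac12}.$$
Given $\lambda_1 > 0$ and $0 < \alpha \leq 1,$ put
\begin{equation}\label{omega}
\Lambda(t) = \lambda_1 + |t|^{\frac{1+\alpha}{2}}, \qquad \Omega = \left\{ (x,t) : t \leq 0, \ \Lambda(t) \leq r \leq \tfrac35 \right\}.
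\end{equation}
The set $\Omega$ is compact and contained in $\{t \geq -\frac35\}.$

\begin{lemma}\label{lemma:angular}
Given $0 < \gamma < 1,$ there exist $\eta_0, C > 0,$ depending only on $N$ and $\gamma,$ such that if
\begin{equation}\label{angular:assumption}
r |\n u| + r^2 |u_t| + r^3 |\n u_t| \leq \eta \leq \eta_0
\end{equation}
on $\Omega,$ then on $\Omega$ we have
\begin{equation}\label{angular:estimate}
f(r,t) \leq C \eta \left( \frac{\Lambda(t)}{r} + r^\alpha \right)^\gamma.
\end{equation}
\end{lemma}
\begin{proof}
Let $v = u_\theta.$ Since $\p_\theta$ commutes with $\Delta,$ equation \eqref{flow} gives
$$v_t - \Delta v = - \p_\theta \big( A(u)(\n u, \n u) \big) + \p_\theta \big( (1 - \xi^2) u_t \big).$$
The last term has norm at most $C\eta/r.$ Since $v$ is tangent to $N$ and the normal part of $v_\theta$ is $A(u)(v,v),$ we also have
$$- \LA \p_\theta \big( A(u)(\n u, \n u) \big), v \RA = \LA A(u)(\n u, \n u), A(u)(v,v) \RA \leq \frac{C \eta^2}{r^2} |v|^2.$$
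Taking the inner product of the equation with $v$ and integrating in $\theta,$ we obtain, wherever $f > 0,$
$$f \left( f_t - f_{rr} - \frac{f_r}{r} \right) - f_r^2 \leq - \int |v_r|^2 \, d\theta - \frac{1}{r^2} \int |v_\theta|^2 \, d\theta + \frac{C \eta^2}{r^2} f^2 + \frac{C\eta}{r} f.$$
Now $f_r^2 \leq \int |v_r|^2 \, d\theta$ by Cauchy--Schwarz, and $f^2 \leq \int |v_\theta|^2 \, d\theta$ because $v$ has mean zero on each circle. Let $\nu = \frac{1+\gamma}{2},$ and choose $\eta_0$ so that $1 - C\eta_0^2 \geq \nu^2.$ Then, wherever $f > 0,$
\begin{equation}\label{angular:inequality}
\Box f \leq \frac{C_1 \eta}{r}, \qquad \Box := \p_t - \p_r^2 - \frac1r \p_r + \frac{\nu^2}{r^2}.
\end{equation}
We may assume $C_1 \geq \sqrt{2\pi},$ so that $f \leq C_1 \eta$ on $\Omega.$

Let $p = \frac{(1+\alpha)\gamma}{2} < 1$ and $q = r^2 - t \geq r^2,$ and consider the barrier
$$b = \frac{\lambda_1^\gamma + q^p}{r^\gamma} + \frac{6 \, r^{\alpha\gamma}}{\nu^2 - \gamma^2}.$$
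We have $\Box r^a = (\nu^2 - a^2) r^{a-2}$ for any $a.$ In particular, $\Box r^{-\gamma} \geq 0.$ Since $q^p$ increases with $r$ and is concave in $q,$ the product rule gives
$$\Box \left( r^{-\gamma} q^p \right) \geq r^{-\gamma} (\p_t - \Delta) q^p \geq -5p \, r^{-\gamma} q^{p-1} \geq -5 r^{\alpha\gamma - 2}.$$
Therefore $\Box b \geq r^{\alpha\gamma - 2} \geq 1/r$ on $\Omega.$ Moreover, $b \geq 1$ when $r = \Lambda(t)$ or $r = \frac35.$

If $f - C_1 \eta b$ had a positive maximum on $\Omega,$ it would thus occur at a point with $f > 0$ and $\Lambda(t) < r < \frac35.$ At that point we would have $\Box(f - C_1 \eta b) > 0,$ contrary to \eqref{angular:inequality}. Hence $f \leq C_1 \eta b,$ and \eqref{angular:estimate} follows from $q^p \leq r^{2p} + |t|^p.$
\end{proof}

We now prove the local form of \eqref{introidentity}. Fix a smooth radial cutoff $0 \leq \chi \leq 1,$ equal to one on $D_{1/2}$ and supported in $D_{3/5}.$ Given $0 < \rho \leq \frac14,$ let
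\begin{equation}\label{weight}
\tau = \rho^2 - t, \qquad K = \frac{r^2}{\tau^2} \, e^{-\frac{r^2}{4\tau}}, \qquad W(t) = \int \chi^2 K \, |\n u|^2 \, dx.
\end{equation}

\begin{prop}\label{prop:weighted}
Suppose that $\int_{D_{3/5}} |\n u(t)|^2 \, dx \leq E$ for $-\frac12 \leq t \leq 0.$ Then for these $t,$ we have
\begin{equation}\label{weighted:estimate}
W'(t) \leq \frac{4}{\tau^3} \int_{D_{3/5}} |u_\theta|^2 \, e^{-\frac{r^2}{4\tau}} \, dx + \frac{CE}{\tau},
\end{equation}
where $C$ is universal.
\end{prop}
\begin{proof}
Let $\phi = \chi^2 K.$ Integration by parts gives
$$\frac12 W' + \int \phi \, \xi^2 |u_t|^2 = \frac12 \int \phi_t |\n u|^2 - \int \phi_r \LA u_t, u_r \RA.$$
Let $L = \p_r^2 - \frac1r \p_r,$ so that $L\phi = r \, \p_r (\phi_r / r).$ Differentiating \eqref{pohozaev} in $r,$ multiplying by $\phi_r / r,$ and integrating by parts in $r,$ we find
$$- \int \xi^2 \phi_r \LA u_t, u_r \RA = \frac12 \int L\phi \left( |u_r|^2 - \frac{|u_\theta|^2}{r^2} \right) = \int L\phi \left( \frac12 |\n u|^2 - \frac{|u_\theta|^2}{r^2} \right).$$
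Together, these give
\begin{equation}\label{weighted:identity}
\begin{split}
\frac12 W' + \int \phi \, \xi^2 |u_t|^2 & = \frac12 \int (\phi_t + L\phi) |\n u|^2 - \int L\phi \, \frac{|u_\theta|^2}{r^2} \\
& \quad + \int (\xi^2 - 1) \phi_r \LA u_t, u_r \RA.
\end{split}
\end{equation}
The reason for our choice of weight is that
$$K_t = -LK = \left( \frac{2}{\tau} - \frac{r^2}{4\tau^2} \right) K.$$
For $\chi = \xi = 1,$ this reduces \eqref{weighted:identity} to \eqref{introidentity}.

In general, $K$ and $K_r$ are bounded on the support of $\n \chi,$ uniformly in $\tau.$ Hence
$$|\phi_t + L\phi| \leq C, \qquad -L\phi \leq \frac{2\phi}{\tau} + C.$$
We also have $r |\phi_r| \leq C \chi K (1 + r^2/\tau) \leq C \sqrt{\phi/\tau},$ so
$$\left| (\xi^2 - 1) \phi_r \LA u_t, u_r \RA \right| \leq \phi \, \xi^2 |u_t|^2 + \frac{C}{\tau} |\n u|^2.$$
Inserting these bounds in \eqref{weighted:identity} and using $\tau \leq 1,$ we obtain \eqref{weighted:estimate}.
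\end{proof}

\section{Main theorem}

Given $x_0 \in M,$ write $r_g$ for the distance from $x_0,$ $B_s$ for the geodesic ball of radius $s$ about $x_0,$ and $U^s_{s/2} = B_s \setminus \bar{B}_{s/2}.$ Choose isothermal coordinates centered at $x_0$ in which the conformal factor equals one at the origin. Let $R_0 > 0$ be small enough that \eqref{metric} holds after dividing lengths by any $R < R_0.$ This radius depends only on the geometry of $M$ near $x_0.$

\begin{defn}[{\cite[Definition 4.2]{songwaldron}}]\label{def:scale}
The \emph{outer energy scale} $\lambda_{\eps,R,x_0}(u)$ of a map $u \in W^{1,2}(B_R, N)$ is the infimum of those $\lambda \in [0,R]$ for which
$$\sup_{\lambda < s < R} \int_{U^s_{s/2}} |du|^2 \, dV < \eps,$$
the value $\lambda = R$ always being admitted.
\end{defn}

\begin{thm}\label{thm:main}
Given $0 < \beta < 1,$ there exists $\eps_0 = \eps_0(N,\beta) > 0$ for which the following holds. Let $0 < \eps < \eps_0,$ $E \geq \eps,$ $0 < \alpha \leq 1,$ $0 < \lambda_1 \leq \frac12,$ and $0 < R < R_0.$ Let $u : B_R \times (t_1 - R^2, t_1] \to N$ be a smooth solution of \eqref{hm} such that, at each time $t,$
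\begin{equation}\label{main:assumption}
\int_{B_R} |du(t)|^2 \, dV \leq E, \qquad \lambda_{\eps,R,x_0}(u(t)) \leq R \left( \lambda_1 + \left( \frac{t_1 - t}{R^2} \right)^{\frac{1+\alpha}{2}} \right).
\end{equation}

\noindent \textup{(a)} For $2R\lambda_1 \leq r_g(x) \leq R/2$ and $k \geq 0,$ we have
\begin{equation}\label{main:estimate}
r_g(x)^{1+k} \, |\n^{(k)} du(x,t_1)| \leq C_{k,\beta} \sqrt{E} \left( \frac{R\lambda_1}{r_g(x)} + \left( \frac{r_g(x)}{R} \right)^\alpha \right)^\beta.
\end{equation}

\noindent \textup{(b)} There exists $\delta_0 > 0,$ depending only on $E,$ $\eps,$ and $\beta,$ such that if also
$$\int_{t_1 - R^2}^{t_1} \int_{B_R} |\T(u)|^2 \, dV dt \leq \delta_0^2,$$
then \eqref{main:estimate} holds with $\sqrt{\eps}$ in place of $\sqrt{E}.$

The constant $C_{k,\beta}$ depends only on $k,$ $\beta,$ $N,$ and the geometry of $M$ near $x_0.$
\end{thm}

\noindent Theorem 3.3 of \cite{waldronstrict} is the case $\beta = \frac13$ of part (b). Only part (a) is needed for Theorem \ref{thm:intro}.

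\begin{proof}
After translating and rescaling, we may assume that $t_1 = 0,$ $R = 1,$ and \eqref{metric} holds. Then $\frac{9}{10} r \leq r_g \leq \frac{11}{10} r$ on $D_2,$ and $D_{3/4} \subset B_1 \subset D_2.$ Define $\Lambda$ and $\Omega$ by \eqref{omega}, and put
$$\gamma = \frac{1+\beta}{2}, \qquad \sigma(s) = \frac{\lambda_1}{s} + s^\alpha.$$

Given $(x,t) \in \Omega,$ let $s = r/10.$ The disk $D_s(x)$ lies in $U^{3r/2}_{3r/4},$ and for $t - s^2 \leq t' \leq t$ we have $\Lambda(t') \leq \Lambda(t) + s < \frac{3r}{2} < 1.$ By \eqref{main:assumption}, the energy of $u(t')$ on $D_s(x)$ is less than $\eps.$ Provided that $\eps_0 \leq \eps_1,$ Lemma \ref{lemma:epsreg} applies and gives
\begin{equation}\label{main:crude}
r^{1+k} \left( |\n^{k+1} u| + |\n^{(k)} du| \right) \leq C_k \sqrt{\eps} \quad \text{on } \Omega.
\end{equation}
In view of \eqref{flow}, this implies \eqref{angular:assumption} with $\eta = C\sqrt{\eps}.$ For $\eps_0$ small, Lemma \ref{lemma:angular} therefore gives
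\begin{equation}\label{main:angular}
f(r,t)^2 \leq C \eps \left( \frac{\Lambda(t)}{r} + r^\alpha \right)^{2\gamma} \quad \text{on } \Omega.
\end{equation}

Now fix a point $x$ as in the statement, and let $\rho = |x|.$ Then $(x,0) \in \Omega,$ so if $\sigma(\rho) \geq \frac14,$ both (a) and (b) follow from \eqref{main:crude}. We may thus assume $\sigma(\rho) < \frac14,$ and in particular $\lambda_1 < \rho < \frac14.$ Let
$$Q = \left( D_{2\rho} \setminus D_{\rho/2} \right) \times \left[ -\tfrac{\rho^2}{100}, 0 \right], \qquad \mathcal{E} = \frac{1}{\rho^2} \iint_Q |\n u|^2.$$
Lemma \ref{lemma:epsreg}, with $s = \rho/10,$ gives $\rho^{2+2k} |\n^{(k)} du(x,0)|^2 \leq C_k \mathcal{E}.$ It remains to estimate $\mathcal{E}.$

\medskip

\noindent (a) Define $\tau$ and $W$ by \eqref{weight}. For $-\frac12 \leq t \leq 0,$ we have $\rho^2 \leq \tau \leq 1,$ and so
\begin{equation}\label{main:sigma}
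\max \left\{ \frac{\Lambda(t)}{\sqrt{\tau}}, \, \sqrt{\tau} \right\} \leq \sigma(\sqrt{\tau}) \leq \min \left\{ 2, \, \frac{\sqrt{\tau}}{\rho} \sigma(\rho) \right\}.
\end{equation}
Split the integral in \eqref{weighted:estimate} at $r = \Lambda(t).$ Using $|u_\theta| \leq \Lambda |\n u|$ inside and \eqref{main:angular} outside, we obtain
\begin{equation*}
\begin{split}
\frac{1}{\tau} \int_{D_{3/5}} |u_\theta|^2 \, e^{-\frac{r^2}{4\tau}} \, dx & \leq \frac{\Lambda^2 E}{\tau} + \frac{C\eps}{\tau} \int_0^\infty \left( \frac{\Lambda}{r} + r^\alpha \right)^{2\gamma} e^{-\frac{r^2}{4\tau}} \, r \, dr \\
& \leq C E \, \sigma(\sqrt{\tau})^{2\gamma}.
\end{split}
\end{equation*}
The last integral converges at the origin because $\gamma < 1.$ Proposition \ref{prop:weighted} and \eqref{main:sigma} now give
$$W'(t) \leq \frac{CE}{\tau^2} \, \sigma(\sqrt{\tau})^{2\gamma} \leq CE \left( \frac{\sigma(\rho)}{\rho} \right)^{2\gamma} \tau^{\gamma - 2}.$$
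Since $W(-\frac12) \leq CE$ and $\rho \leq \sigma(\rho) < 1,$ integration yields
$$W(t) \leq CE + CE \left( \frac{\sigma(\rho)}{\rho} \right)^{2\gamma} \int_{\rho^2}^\infty \tau^{\gamma - 2} \, d\tau \leq \frac{CE}{\rho^2} \, \sigma(\rho)^{2\gamma}$$
for $-\frac12 \leq t \leq 0.$ On $Q,$ the weight $\chi^2 K$ is at least a constant times $\rho^{-2}.$ Hence
\begin{equation}\label{main:a}
\mathcal{E} \leq CE \, \sigma(\rho)^{2\gamma},
\end{equation}
which proves (a), since $\gamma > \beta.$

\medskip

\noindent (b) On $Q,$ we have $\Lambda(t) \leq \rho \, \sigma(\rho) < \rho/4,$ so $Q \subset \Omega.$ By \eqref{pohozaev} and \eqref{main:angular}, for $r$ and $t$ in the range of $Q,$
$$r^2 \int_0^{2\pi} |\n u|^2 \, d\theta = 2 f^2 + 2 \int_{D_r} \xi^2 \LA u_t, x \cdot \n u \RA dx \leq C\eps \, \sigma(\rho)^{2\gamma} + C \rho \sqrt{E} \, \| u_t \|_{L^2(B_1)}.$$
Integrating against $r^{-1} dr \, dt$ and applying Cauchy--Schwarz in time, we get
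\begin{equation}\label{main:b}
\mathcal{E} \leq C\eps \, \sigma(\rho)^{2\gamma} + C \delta_0 \sqrt{E}.
\end{equation}
Define $\sigma_0$ and $\delta_0$ by
$$E \sigma_0^{2(\gamma - \beta)} = \eps, \qquad \delta_0 \sqrt{E} = \eps \, \sigma_0^{2\beta}.$$
Then $\mathcal{E} \leq C\eps \, \sigma(\rho)^{2\beta},$ by \eqref{main:a} if $\sigma(\rho) \leq \sigma_0$ and by \eqref{main:b} otherwise.
\end{proof}

\begin{cor}[{\it Cf.} Theorem \ref{thm:intro}]\label{cor:holder}
Let $u : M \times [0,T) \to N$ be a smooth solution of \eqref{hm} with bounded energy, where the surface $M$ need not be compact. Suppose that for some $x_0 \in M,$ $0 < \eps < \eps_0(N,\frac12),$ $0 < R < R_0,$ and $0 < \alpha \leq 1,$ we have
\begin{equation}\label{holder:assumption}
\lambda_{\eps,R,x_0}(u(t)) = O\big((T-t)^{\frac{1+\alpha}{2}}\big) \qquad (t \nearrow T).
\end{equation}
Then $u(T)$ is $C^\mu$ on $B_{R/2}(x_0)$ for every $0 < \mu < \alpha.$
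\end{cor}
\begin{proof}
Since the energy scale tends to zero, $\eps$-regularity shows that $u(t)$ converges smoothly to $u(T)$ on compact subsets of $B_R \setminus \{x_0\}.$ It therefore suffices to work near $x_0.$

Let $0 < \beta < 1$ be such that $\eps < \eps_0(N,\beta).$ Decreasing $R$ does not increase the energy scale, so for sufficiently small $R_1 > 0,$ \eqref{holder:assumption} gives
$$\lambda_{\eps,R_1,x_0}(u(t)) \leq R_1^{-\alpha} (T-t)^{\frac{1+\alpha}{2}} \qquad (T - 2R_1^2 < t < T).$$
By subadditivity of $s \mapsto s^{\frac{1+\alpha}{2}},$ the hypothesis \eqref{main:assumption} holds on $B_{R_1}$ for every $t_1 \in (T - \frac14 R_1^2, T),$ with $\lambda_1 = \big( (T - t_1)/R_1^2 \big)^{\frac{1+\alpha}{2}}.$ Theorem \ref{thm:main}(a) yields
\begin{equation}\label{holder:estimate}
r_g |du(x,t)| \leq C \left( \frac{(T-t)^{\frac{1+\alpha}{2}}}{r_g} + r_g^\alpha \right)^\beta \quad \text{for} \quad C(T-t)^{\frac{1+\alpha}{2}} \leq r_g \leq \frac{R_1}{2},
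\end{equation}
for all $t$ near $T,$ with $C$ independent of $x$ and $t.$

In particular, \eqref{holder:estimate} holds with $\beta = \frac12.$ Squaring and integrating over $U^s_{s/2},$ we see that \eqref{holder:assumption} remains true for every smaller $\eps,$ once $R$ is decreased accordingly. Hence \eqref{holder:estimate} holds for every $\beta < 1,$ with $C$ and $R_1$ depending on $\beta.$

Take $\beta = \mu/\alpha$ and let $t \nearrow T.$ This gives $|du(T)| \leq C r_g^{\mu - 1}$ on a punctured neighborhood of $x_0.$ Integrating along rays and circles, we conclude that $u(T)$ extends over $x_0$ as a $C^\mu$ map.
\end{proof}

\end{document}
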